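\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Sp}{\mathbf{S}^3}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HS}{\mathcal{S}(3)}
\newcommand{\aaa}{\mathfrak{a}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[A growth gap for invariants of homology spheres]{A Growth Gap for Cocycles and Invariants of Homology $3$-Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An invariant of integral homology $3$-spheres defines a $2$-cocycle on the Torelli group of each genus. We prove that the ranks of these cocycles grow subexponentially only if they grow polynomially, and that this happens exactly when the invariant is of finite type on each Rohlin class. We also prove that an invariant whose cocycles come from groups satisfying a common law is determined by finite type invariants of bounded degree. We deduce that the Casson invariant has the slowest unbounded growth, and that the Rohlin invariant is the only homology cobordism invariant of either kind.
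\end{abstract}

\maketitle

\section*{Introduction}

A Heegaard splitting turns an integral homology sphere into an element of a Torelli group, and an invariant into a function on that group. One may therefore hope to find invariants by algebra alone. Morita \cite{Mo} expressed the failure of the Casson invariant to be a homomorphism as a bilinear function of the Johnson homomorphism. Pitsch \cite{Pi} reversed the process: he determined which families of $2$-cocycles on the Torelli groups come from invariants, and recovered the Casson invariant from its cocycle. He also showed that, up to a scalar, cocycles pulled back from abelian groups without $2$-torsion give no other integral invariant.

To go further one needs more cocycles. There are two natural places to look: quotients of the Torelli group that are easier to handle, such as nilpotent or solvable ones, and linear representations of moderate dimension. The finite type invariants of Ohtsuki \cite{Oh} are found in both. In this paper we show that neither place contains essentially anything else.

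Write $\HS$ for the set of oriented integral homology $3$-spheres, $\lambda$ for the Casson invariant and $\mu=\lambda \bmod 2$ for the Rohlin invariant. An \emph{invariant} is an arbitrary function on $\HS$. Let $\T_{g,1}$ be the Torelli group of a surface of genus $g$ with one boundary component, and let $\Sp_\phi$ be the result of twisting the standard splitting of $\Sp$ by $\phi\in\T_{g,1}$. An invariant $F$ with values in an abelian group gives functions and cocycles
\[
F_g(\phi)=F(\Sp_\phi),\qquad C_g(\phi,\psi)=F_g(\phi)+F_g(\psi)-F_g(\phi\psi).
\]
If $F$ is complex valued we put
\[
r_g(F)=\operatorname{rank}\bigl(F_g(\phi\psi)\bigr)_{\phi,\psi\in\T_{g,1}}\in\{0,1,\dots,\infty\}.
\]
This is the least dimension of a representation of $\T_{g,1}$ having $F_g$ as a matrix coefficient. Up to an error of $2$, it is also the least number of terms in a formula
\[
C_g(\phi,\psi)=\sum_i u_i(\phi)\,v_i(\psi)
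\]
with arbitrary functions $u_i,v_i$. Morita's formula has $\binom g3$ terms. Our main result is a dichotomy.

\begin{theorem}\label{thm gap}
There is an absolute constant $c>1$ such that every invariant $F\colon\HS\to\C$ satisfies exactly one of the following.
\begin{enumerate}
\item[(i)] We have $F=F^++(-1)^\mu F^-$ with $F^+$ and $F^-$ of finite type, and $r_g(F)$ is bounded by a polynomial in $g$.
\item[(ii)] We have $r_g(F)/g^k\to\infty$ for every $k$, and $r_g(F)\geq c^g$ for infinitely many $g$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the behaviour of $F$ under surgery or connected sum. Exponential growth does occur. The number of homomorphisms from the fundamental group to the alternating group $A_5$ has $r_g\leq 60^{2g}$. It is not of the first kind, since it grows exponentially along connected sums of Poincar\'e spheres.

In the first case the rate of growth reflects the degree, and it singles out the Casson invariant.

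\begin{theorem}\label{thm casson}
Let $F\neq0$ be as in case {\rm(i)}, and let $2n$ be the larger of the degrees of $F^+$ and $F^-$. There are constants $a,b>0$ such that
\[
a\,g^{2n}\leq r_g(F)\leq b\,g^{3n}
\]
for large $g$. If $n\leq2$, the exponent $2n$ can be replaced by $3n$. Consequently an invariant has $r_g=o(g^6)$ if and only if it is a linear combination of $1$, $\lambda$, $(-1)^\lambda$ and $(-1)^\lambda\lambda$.
\end{theorem}

We turn to quotient groups. Let $w$ be a nontrivial element of a free group. A \emph{$w$-move} on a $3$-manifold consists in twisting a Heegaard splitting by a value of $w$ in the Torelli group. These moves generate \emph{$w$-equivalence}. For the iterated commutator $[x_1,[x_2,\dots,x_k]]$ it is the $Y_k$-equivalence of Goussarov \cite{Go} and Habiro \cite{Ha}. On homology spheres, $Y_k$-equivalence amounts to having the same finite type invariants of degree less than $k$, with values in any abelian group. No other word retains more information than these commutators do.

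\begin{theorem}\label{thm law}
If $w$ is a nontrivial reduced word of length $m$, then any two $Y_{m+1}$-equivalent closed $3$-manifolds are $w$-equivalent.
\end{theorem}

\begin{corollary}\label{cor cocycle}
Let $F$ be an invariant with values in an abelian group and with $F(\Sp)=0$. Suppose that each $C_g$ is pulled back from a group $Q_g$, and that all the $Q_g$ satisfy one nontrivial law of length $m$. Then $F$ is constant on $Y_{2m+3}$-equivalence classes. An invariant that is additive under connected sum arises in this way if and only if it is of finite type.
\end{corollary}

This applies to solvable groups of bounded derived length, to $n$-Engel groups and to groups of bounded exponent. The law must be independent of $g$, because the count of homomorphisms to $A_5$ factors through a finite group in each genus. Theorem~\ref{thm law} also gives a finiteness statement of Burnside type.

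\begin{corollary}\label{cor burnside}
For every nontrivial word $w$, the $w$-equivalence classes of homology spheres form a finitely generated abelian group under connected sum. For $w=x^n$ this group is finite.
\end{corollary}

Finally, these results limit what cocycles can say about homology cobordism.

\begin{corollary}\label{cor cobordism}
Let $F$ be an invariant of smooth homology cobordism. If $F$ is complex valued and $r_g(F)$ grows subexponentially, or if $F$ satisfies the hypothesis of Corollary~\ref{cor cocycle}, then $F$ is a function of the Rohlin invariant.
\end{corollary}

In particular no nonzero homomorphism from the homology cobordism group to $\Z$ obeys a formula of Morita's kind with subexponentially many terms. The Heegaard Floer correction term and Fr{\o}yshov's invariant are examples.

The link between finite type invariants and the lower central series of the Torelli group is due to Garoufalidis and Levine \cite{GL}, Goussarov and Habiro; see also \cite{Ma}. Pitsch and Riba \cite{PR} study finite type invariants of low degree as functions on the Torelli group. Stanford \cite{St} considered knots modulo subgroups of the pure braid groups, including the derived series. Matveev and Polyak \cite[\S4.7]{MP} observed that the known definitions of finite type all lead to the same functions, and asked for conditions explaining this. Theorems~\ref{thm gap} and~\ref{thm law} give two conditions in which neither nilpotence nor vanishing of finite differences is assumed. We do not know whether the exponential bound in Theorem~\ref{thm gap} always holds for all large $g$.

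The proofs rest on one construction. We cut an edge of a clasper and rejoin its two halves across a trivial handle of a Heegaard surface. If many handles are available, the clasper survives only when both halves use the same one. Cutting edges, and realizing claspers by braid commutators, are standard \cite{Ha,Ma}. Measuring an invariant by the rank of a gluing matrix is familiar for graph parameters \cite{FLS}. The letter-by-letter argument for Theorem~\ref{thm law} is modelled on Ab\'ert's proof that certain permutation groups satisfy no law \cite{Ab}.

The paper is organized as follows. Section~\ref{sec prelim} collects what we need on Torelli groups and claspers, and states the geometric construction as Proposition~\ref{prop model}. Section~\ref{sec laws} proves Theorem~\ref{thm law} and Corollaries~\ref{cor cocycle} and~\ref{cor burnside}. Section~\ref{sec ranks} proves Theorem~\ref{thm gap}, and Section~\ref{sec appl} proves Theorem~\ref{thm casson} and Corollary~\ref{cor cobordism}. The proof of Proposition~\ref{prop model} occupies Section~\ref{sec twists}.

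\subsection*{General conventions}
Three-manifolds are compact, connected and oriented, and diffeomorphisms preserve orientation. Finite type invariants are graded by the Goussarov--Habiro degree, for which $\lambda$ has degree $2$. For a group $G$ we write $G'$ for the commutator subgroup and $\gamma_kG$ for the lower central series, and we put $[x,y]=xyx^{-1}y^{-1}$. Functions on groups and on sets of manifolds are extended linearly to formal sums.

\section{Heegaard splittings and claspers}\label{sec prelim}

\subsection{Gluing maps}
Let $M=V\cup_\Sigma W$ be a Heegaard splitting, with $\Sigma$ oriented as the boundary of $V$. A \emph{filling} of $\Sigma$ is a handlebody with boundary $\Sigma$, taken up to diffeomorphism fixing the boundary. Mapping classes act on fillings: the meridians of $\phi U$ are the images under $\phi$ of the meridians of $U$. The manifold $\phi_n\cdots\phi_1V\cup W$ is obtained by cutting $M$ along $n$ parallel copies of $\Sigma$, numbered from $V$ towards $W$, and regluing by $\phi_1,\dots,\phi_n$.

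For the standard splitting of $\Sp$ we put $\Sp_\phi=\phi V\cup W$. Let $\mathcal{TB}_{g,1}$ and $\mathcal{TA}_{g,1}$ be the subgroups of $\T_{g,1}$ whose elements extend over $V$ and over $W$ respectively. Then
\[
\Sp_{a\phi b}=\Sp_\phi\qquad(a\in\mathcal{TA}_{g,1},\ b\in\mathcal{TB}_{g,1}).
\]
Also $\Sp_\phi$ is unchanged if $\phi$ is stabilized, or conjugated by an element of the group $\mathcal{AB}_{g,1}$ of mapping classes extending over both handlebodies.

Every genus $g$ splitting $V\cup W$ of a homology sphere is isomorphic to the splitting of some $\Sp_\theta$ with $\theta\in\T_{g,1}$ \cite{Mo}. Indeed, its two Lagrangians are complementary, and a handlebody group realizes every symplectic matrix preserving its Lagrangian. Under such an isomorphism $\phi V\cup W$ becomes $\Sp_{\phi\theta}$. Here and below, Torelli maps of the closed surface are lifted to $\T_{g,1}$ without comment.

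\subsection{The commutator subgroup of the Torelli group}\label{subsec torelli}
View $\Sigma_{g,1}$ as a disc with $g$ trivial handles, joined to a base point by disjoint arcs. For $I\subset\{1,\dots,g\}$ let $\T_I$ be the Torelli group of a neighbourhood of the handles and arcs indexed by $I$. These subgroups increase with $I$. Braiding the handles shows that $\T_I$ is conjugate to $\T_{|I|,1}$ under $\mathcal{AB}_{g,1}$. For $g\geq3$ the group $\T_{g,1}$ is finitely generated \cite{J2}, and it is generated by the $\T_I$ with $|I|=3$ (\cite{CP}; see also \cite[\S4]{CEP}).

Let $H=\mathrm H_1(\Sigma_{g,1};\Z)$ and let $\K_{g,1}$ be the kernel of the Johnson homomorphism $\tau\colon\T_{g,1}\to\wedge^3H$. Consider Boolean polynomials in symbols $\bar x$, for $x\in H\otimes\Z/2$, subject to $\overline{x+y}=\bar x+\bar y+x\cdot y$. Johnson \cite{J1,J3} identified $\K_{g,1}/\T'_{g,1}$ with the finite group $B_2$ of such polynomials of degree at most $2$. The twist about the boundary of a one-holed torus with symplectic basis $u,v$ corresponds to $\bar u\bar v$.

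\begin{lemma}\label{lem abelian}
For $g\geq3$ we have $\T_{g,1}=\mathcal{TA}_{g,1}\cdot\T_{3,1}\cdot\mathcal{TB}_{g,1}\cdot\T'_{g,1}$.
\end{lemma}

\begin{proof}
The images of $\mathcal{TA}_{g,1}$ and $\mathcal{TB}_{g,1}$ under $\tau$ together span $\wedge^3H$ \cite{Mo,Pi}. It remains to generate $B_2$. Let $a_i,b_i$ be the classes of the standard meridians of $W$ and of $V$. If a curve meets a meridian once, the boundary of a neighbourhood of their union is a meridian of the same handlebody. Hence the image of $\mathcal{TA}_{g,1}\cap\K_{g,1}$ contains $\bar a_i(\bar b_i+\bar y)$ for every class $y$ carried by the other handles. Taking $y=0,\ a_j,\ b_j,\ a_j+b_j$, we get $\bar a_i\bar b_i$, $\bar a_i\bar a_j$, $\bar a_i\bar b_j$ and $\bar a_i$. The same holds with the two handlebodies exchanged. The only missing monomial is $1$, which comes from $\K_{3,1}$.
\end{proof}

\begin{lemma}\label{lem gamma4}
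For $g\geq12$, every homomorphism $\T'_{g,1}\to\C$ vanishes on $\gamma_4\T_{g,1}$.
\end{lemma}

\begin{proof}
We drop the subscripts. Ershov and He \cite{EH} proved that $\T/\T''$ is nilpotent. So $\K/\T''$ is finitely generated, nilpotent and virtually abelian, and therefore $\K'/\T''$ is finite. A homomorphism $\T'\to\C$ thus kills $\K'$, and it extends to $\K$ because $\C$ is divisible.

For $g\geq6$, an element of the fourth term of the Johnson filtration is zero in $\mathrm H_1(\K;\mathbf Q)$ if it is killed by Morita's core of the Casson invariant $d\colon\K\to\Z$. This is proved by Faes and Massuyeau \cite{FM}, following \cite{DHP,MSS} for closed surfaces. Now $\gamma_4\T$ lies in that fourth term. It also lies in $[\T,\K]$, where $d$ vanishes since it is invariant under conjugation.
\end{proof}

\subsection{Claspers}
We use the graph claspers of \cite{Go,Ha}, in the form given in \cite{GGP,Ma}. A graph clasper is an embedded surface built on a unitrivalent graph, its \emph{shape}. It has a disc for each trivalent vertex (a \emph{node}), a band for each edge, and an annulus for each univalent vertex (a \emph{leaf}). Its \emph{degree} is the number of nodes. An edge between two nodes is \emph{inner}. A tree is \emph{linear} if its nodes lie on a path.

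To \emph{cut} an inner edge is to replace it by two leaves forming a small Hopf link. Cutting all inner edges gives a union of $Y$-graphs, and surgery on the clasper is by definition surgery on these. A leaf is \emph{trivial} if it bounds a disc which induces its framing and misses the rest of the clasper. A component with a trivial leaf has no effect on the surgery. For a clasper $C\subset M$ we put
\[
[M;C]=\sum_{S}(-1)^{|S|}M_S,
\]
where $S$ runs over the sets of components of $C$ and $M_S$ is the result of surgery on $S$. An invariant has \emph{degree} at most $d$ if it vanishes on $[M;C]$ whenever $C$ has degree $d+1$. The \emph{$Y_k$-equivalence} is generated by surgeries on tree claspers of degree $k$.

We need the following results of Goussarov and Habiro. Besides the sources just cited, see \cite[\S10.3]{Pr} for (C2) and (C5), and \cite{AL} for (C4).

\begin{enumerate}
\item[(C1)] The mapping cylinder of an element of $\T'_{g,1}$ is $Y_2$-equivalent to the product cylinder, relative to the boundary.
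\item[(C2)] The set $\HS/Y_n$ is a finitely generated abelian group under connected sum. The projection onto it is an invariant of degree less than $n$. For $n=2$ this projection is the Rohlin invariant.
\item[(C3)] If $F$ has degree at most $d$, then it is constant on $Y_{d+1}$-equivalence classes, and $F_g$ vanishes on the $(d+1)$-st power of the augmentation ideal.
\item[(C4)] Let $F\colon\HS\to\C$ have degree exactly $d\geq1$. For claspers $C$ of degree $d$ without leaves, $F([M;C])$ depends up to sign only on the shape. These numbers define a nonzero functional on trivalent graphs modulo the AS and IHX relations. In particular $d$ is even.
\item[(C5)] For $k\geq2$, every element of the kernel of $\HS/Y_{k+1}\to\HS/Y_k$ is represented by a connected sum, possibly empty, of manifolds $\Sp_C$ with $C$ a connected clasper without leaves.
\end{enumerate}

\subsection{Patterns}
A \emph{pattern} is a graph clasper $R$ whose underlying surface is oriented and which has no edge from a node to itself. It comes with a numbering $1,\dots,n$ of its nodes and a choice of a first edge at each node.

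In a closed manifold every pattern lies on a Heegaard surface, with matching orientation. To see this, thicken $R$ to $R\times[-1,0]$ on its negative side, and build the manifold from this by attaching handles of indices $1$, $2$ and $3$ in order. The feet of the $1$-handles can be kept off $R\times\{0\}$.

The next statement is proved in Section~\ref{sec twists}.

\begin{proposition}\label{prop model}
To each pattern $R$ in a $3$-manifold $M$ one can associate a clasper $C(R)$ of the same shape, in a neighbourhood of $R$, with the following properties.
\begin{enumerate}
\item Every disjoint union of tree claspers, with any numbering of its nodes, is of the form $C(R)$.

\item Let $R$ lie on a Heegaard surface of genus $h$, and choose an integer $m_e\geq1$ for each inner edge $e$. There is a splitting $M=V\cup_\Sigma W$ of genus $h+\sum m_e$ with the following property. If the node $v$ chooses a \emph{lane} in $\{1,\dots,m_e\}$ for each inner edge $e$ at $v$, these choices alone determine a Torelli map $\delta_v$ of $\Sigma$. Moreover
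\[
\delta_n\cdots\delta_1V\cup W=M_S,
\]
where $S$ is the set of components of $C(R)$ in which the two ends of every inner edge have chosen the same lane.

\item Suppose in addition that $R$ is a linear tree with $n\geq2$ nodes, numbered along the path, and that all $m_e$ equal $1$. Then there are meridians $\beta_1,\dots,\beta_{n-1}$ of $V$ such that:
\begin{enumerate}
\item[(a)] $\delta_i$ and $\delta_j$ commute if $|i-j|\geq2$;
\item[(b)] $\delta_j$ fixes $\beta_i$ if $j<i$;
\item[(c)] $\delta_{i+1}U=U$ for every filling $U$ in which $\beta_i$ bounds a disc;
\item[(d)] $\delta_{n-1}\cdots\delta_1V\cup W=M$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\section{Laws and invariants}\label{sec laws}

\subsection{Linear trees}
The following consequence of the IHX relation is well known. We include the argument.

\begin{lemma}\label{lem linear}
Surgeries on linear trees of degree $n$ generate $Y_n$-equivalence.
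\end{lemma}

\begin{proof}
Let $\sim$ be the relation they generate. Suppose first that a tree clasper contains a path of $n$ nodes. Cut the inner edges leaving this path. If the path is ignored, each detached subtree has a trivial leaf, so surgery on the detached subtrees gives back the original manifold. What remains is a linear tree of degree $n$ in that manifold. Hence surgery on the whole tree preserves the $\sim$-class. All trees of large enough degree contain such a path, so $Y_k$-equivalence implies $\sim$ for large $k$.

Assume now that $k\geq n$ and that $Y_{k+1}$-equivalence implies $\sim$. Let $T$ be a nonlinear tree of degree $k$. Apply the IHX relation \cite[Lemma~2.9]{Me} to an edge joining a longest path of nodes to a node outside it. This shows that $M_T$ is $Y_{k+1}$-equivalent to the result of surgery on two disjoint trees of degree $k$, both having longer paths. By induction $M_T\sim M$. So $Y_k$-equivalence implies $\sim$, and we descend to $k=n$.
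\end{proof}

\subsection{From laws to $Y$-equivalence}
\begin{proof}[Proof of Theorem~\ref{thm law}]
By Lemma~\ref{lem linear} it suffices to show that $M$ and $M_T$ are $w$-equivalent when $T$ is a linear tree of degree $m+1$. Take $V$, $W$, $\delta_1,\dots,\delta_{m+1}$ and $\beta_1,\dots,\beta_m$ from Proposition~\ref{prop model}. Let $D_j$ be the group generated by $\delta_1,\dots,\delta_j$, with $D_0=1$. Properties (b) and (c) give
\begin{equation}\label{eq fix}
\delta_jU=U\qquad\text{for }j\geq2\text{ and }U\in D_{j-2}V.
\end{equation}

Write $w=\ell_m\cdots\ell_1$, where each $\ell_j$ is a free generator or the inverse of one. We define homomorphisms $\rho_j$ from the free group to $D_j$. Let $\rho_0$ be trivial. Let $\rho_j$ differ from $\rho_{j-1}$ only on the generator occurring in $\ell_j$, where it is determined by
\[
\rho_j(\ell_j)=\rho_{j-1}(\ell_j)\,\delta_j .
\]
Put $U_0=V$ and $U_j=\rho_j(\ell_j)U_{j-1}\in D_jV$. We claim that
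\begin{equation}\label{eq orbit}
\rho_j(\ell_i)U_{i-1}=U_i\qquad(1\leq i\leq j).
\end{equation}
For $i=j$ this is the definition. For $i<j$ we use induction on $j$, and only the cases $\ell_i=\ell_j^{\pm1}$ need attention. If $\ell_i=\ell_j$, then $\rho_j(\ell_i)=\rho_{j-1}(\ell_i)\delta_j$, and $\delta_j$ fixes $U_{i-1}$ by \eqref{eq fix}. If $\ell_i=\ell_j^{-1}$, then $i\leq j-2$ because $w$ is reduced. In this case $\rho_j(\ell_i)=\delta_j^{-1}\rho_{j-1}(\ell_i)$, and $\delta_j$ fixes $U_i$. This proves \eqref{eq orbit}.

Next we show that $U_j=\eta_j\,\delta_j\cdots\delta_1V$ for some $\eta_j\in D_{j-1}$. We may take $\eta_1=1$. For $j\geq2$, the element $\eta_{j-1}$ commutes with $\delta_j$ by (a), so we may take $\eta_j=\rho_{j-1}(\ell_j)\eta_{j-1}$.

Let $\nu=\rho_m(w)$ and $\eta=\eta_m$. By \eqref{eq orbit} we have $\nu V=U_m$, and hence $\eta^{-1}\nu V=\delta_m\cdots\delta_1V$. A conjugate of $\nu$ is again a value of $w$, so deleting $\nu$ from a product is a $w$-move. One such move takes
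\[
M=\eta^{-1}\nu V\cup W\qquad\text{to}\qquad \eta^{-1}V\cup W,
\]
where the equality is (d). Another takes
\[
M_T=\delta_{m+1}\eta^{-1}\nu V\cup W\qquad\text{to}\qquad\delta_{m+1}\eta^{-1}V\cup W .
\]
The two results coincide by \eqref{eq fix}.
\end{proof}

\subsection{Cocycles on quotient groups}
\begin{proof}[Proof of Corollary~\ref{cor cocycle}]
Let $\nu$ lie in the kernel of $\T_{g,1}\to Q_g$. Then $C_g(\phi,\nu)=C_g(\phi,1)=0$ and $C_g(\phi\nu,\psi)=C_g(\phi,\psi)$. Together these give
\[
F_g(\phi\nu\psi)=F_g(\phi\psi)+F_g(\nu).
\]
In particular $F_g(\nu^{-1})=-F_g(\nu)$, and so $F_g(\phi[\nu,\theta]\psi)=F_g(\phi\psi)$ for every $\theta\in\T_{g,1}$. If $w$ is the law and $y$ is a new letter, $F$ is therefore unchanged by $[w,y]$-moves. This word has length $2m+2$, and Theorem~\ref{thm law} gives the first assertion.

If $F$ is moreover additive, it is a homomorphism on $\HS/Y_{2m+3}$, hence of finite type by (C2). Conversely, if $F$ has degree $d$, then by (C3) each $F_g$ factors through $\T_{g,1}/\gamma_{d+1}\T_{g,1}$, and so does $C_g$.
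\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor burnside}]
The relation is compatible with connected sum, since the arguments of $w$ can be lifted to $\T_{g,1}$ and extended by the identity. By Theorem~\ref{thm law} the monoid of classes is a quotient of the finitely generated abelian group $\HS/Y_{m+1}$.

Let $w=x^n$ and $\phi\in\T_{g,1}$. The class of $\Sp_{\phi^t}$ is a periodic function of $t\in\Z$ vanishing at $0$. By (C2) and (C3) it is also a polynomial function of $t$. So it is zero modulo torsion. Thus every element has finite order, and the group is finite.
\end{proof}

\section{Ranks and invariants}\label{sec ranks}

In this section $F$ is complex valued. Let $\aaa_g$ be the kernel of the map $\C[\T_{g,1}]\to\C[\T_{g,1}/\T'_{g,1}]$. Its $k$-th power is spanned by the elements
\begin{equation}\label{eq span}
\phi\,(\theta_1-1)\cdots(\theta_k-1),\qquad\phi\in\T_{g,1},\quad\theta_i\in\T'_{g,1}.
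\end{equation}
Here the $\theta_i$ may be restricted to any symmetric generating set of $\T'_{g,1}$ that is invariant under conjugation by $\T_{g,1}$. We define the \emph{order} of $F$ in genus $g$ by
\[
d_g=\sup\{k\geq0 : F_g(\aaa_g^k)\neq0\},
\]
with $d_g=-1$ if $F_g=0$. Both $d_g$ and $r_g(F)$ are nondecreasing in $g$. We shall see that bounded order forces case (i) of Theorem~\ref{thm gap}, that large order forces large rank, and that a finite order $k$ is already attained in genus $9k+3$.

\subsection{Invariants of bounded order}
\begin{proposition}\label{prop bounded}
If the sequence $(d_g)$ is bounded, then $F=F^++(-1)^\mu F^-$ with $F^\pm$ of finite type.
\end{proposition}

\begin{proof}
Choose $k\geq1$ with $F_g(\aaa_g^k)=0$ for all $g$. If $\nu\in\gamma_k(\T'_{g,1})$, then $\nu-1\in\aaa_g^k$. So $F$ is unchanged by $w$-moves, where $w$ is the iterated commutator of $[x_1,y_1],\dots,[x_k,y_k]$. By Theorem~\ref{thm law}, $F$ is a function on the group $A=\HS/Y_n$ for some $n\geq2$.

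Let $A_0\subset A$ be the kernel of $\mu$. By (C2) it is generated by the differences $M_T-M$ with $T$ a tree of degree $2$. In the notation of Proposition~\ref{prop model}(3) we have $\delta_2V=V$, hence
\[
M=\delta_1V\cup W,\qquad M_T=[\delta_2,\delta_1]\,\delta_1V\cup W.
\]
So these generators have the form $\Sp_{\theta\phi}-\Sp_\phi$ with $\theta\in\T'_{g,1}$. Connected sum corresponds to juxtaposing surfaces. A $k$-fold finite difference of $F$ along such generators is therefore a value of some $F_g$ on $\aaa_g^k$, and it vanishes. In other words, let $\C[A]$ act on functions by translation, and let $J$ be the ideal generated by the $[x]-1$ with $x\in A_0$. Then $J^kF=0$.

Let $t\in\C[A]$ be the class of the Poincar\'e sphere. Since $t^2-1\in J$, we have $(t^2-1)^kF=0$. So $F=E^++E^-$, where $(t\mp1)^kE^\pm=0$ and each $E^\pm$ is a polynomial in $t$ applied to $F$. The augmentation ideal $I$ of $\C[A]$ is generated by $J$ and $t-1$. Hence $F^+=E^+$ and $F^-=(-1)^\mu E^-$ are both killed by $I^{2k}$.

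It remains to check that a function on $A$ killed by $I^{2k}$ is of finite type. Take $N$ disjoint $Y$-graphs in a homology sphere $M$. For $x\in\{0,1\}^N$ let $M_x$ be the result of surgery on those with $x_i=1$. By (C2), the class of $M_x$ in $A$ is $\sum_{|S|<n}x^Sa_S$ for certain $a_S\in A$, where $x^S=\prod_{i\in S}x_i$. The corresponding element of $\C[A]$ is
\[
[a_\emptyset]\prod_{0<|S|<n}\bigl(1+x^S([a_S]-1)\bigr).
\]
Modulo $I^{2k}$ this is a polynomial in $x$ of degree less than $2kn$. Its alternating sum over $x$ vanishes once $N\geq2kn$.
\end{proof}

\begin{lemma}\label{lem upper}
If $F=F^++(-1)^\mu F^-$ with $F^\pm$ of degree at most $2n$, then $r_g(F)=O(g^{3n})$.
\end{lemma}

\begin{proof}
Let $I$ be the augmentation ideal of $\C[\T_{g,1}]$. By (C3), the bilinear form $F^\pm_g(xy)$ vanishes on $I^{n+1}\times I^{n+1}$. Its rank is thus at most twice the codimension of $I^{n+1}$. Since $\mathrm H_1(\T_{g,1};\C)$ has dimension $\binom{2g}3$, this codimension is at most $\sum_{j\leq n}\binom{2g}3^j$. Finally $\phi\mapsto\mu(\Sp_\phi)$ is a homomorphism \cite{BC}, so the factor $(-1)^\mu$ only changes the signs of rows and columns.
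\end{proof}

\subsection{From orders to ranks}
Suppose that the nodes of a pattern are divided into \emph{lower} and \emph{upper} ones, the lower ones being numbered first. An inner edge is \emph{mixed} if it joins a lower node to an upper node.

\begin{lemma}\label{lem rank}
Let $R$ be such a pattern, lying on a genus $h$ Heegaard surface of a homology sphere $M$. Let it have $k$ mixed edges and $l$ other inner edges. Suppose that every component has a mixed edge and that $F([M;C(R)])\neq0$. Then for every $m\geq1$,
\[
r_{h+l+mk}(F)\geq(m-1)^k .
\]
In particular $\liminf r_g(F)/g^k>0$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop model}(2) with $m$ lanes on each mixed edge and one lane on the other inner edges. The choices of the lower nodes form a vector $I\in\{1,\dots,m\}^k$, and those of the upper nodes form a vector $J$. Thus $\delta_n\cdots\delta_1=\phi_J\psi_I$. The matrix
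\[
X_{J,I}=F(\phi_J\psi_IV\cup W)
\]
has entries of the form $F_g(\phi_J\cdot\psi_I\theta)$, with $\theta$ fixed and $g=h+l+mk$. So its rank is at most $r_g(F)$.

For sets $S$ of components, define numbers $b_S$ by $F(M_S)=\sum_{S'\subset S}b_{S'}$. The coefficient $b$ of the full set is $\pm F([M;C(R)])\neq0$. Let $\mathbf 1$ be the $m\times m$ matrix all of whose entries are $1$. Proposition~\ref{prop model}(2) says that
\[
X=\sum_Sb_S\bigotimes_{e\text{ mixed}}X_{S,e},\qquad
X_{S,e}=\begin{cases}\mathrm{Id}&\text{if $e$ lies in a component in $S$},\\ \mathbf 1&\text{otherwise.}\end{cases}
\]
Every term except that of the full set contains a factor $\mathbf 1$. Hence $X$ acts on $(\ker\mathbf 1)^{\otimes k}$ as multiplication by $b$. This subspace has dimension $(m-1)^k$.
\end{proof}

To get an exponential bound we must keep $h$ linear in $k$.

\begin{proposition}\label{prop amplify}
There is an absolute constant $L\in\mathbf N$ such that, if $g\geq6$ and $d_g\geq k\geq1$, then for every $m\geq1$,
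\[
r_{g+(L+m)k}(F)\geq(m-1)^k .
\]
\end{proposition}

\begin{proof}
Since $\T_{6,1}$ is finitely generated, its commutator subgroup is the normal closure of a finite symmetric set $\Theta$. By (C1), for each $\theta\in\Theta$ the formal difference between the mapping cylinder of $\theta$ and the product cylinder is a finite sum of terms $\pm(Z_T-Z)$. Here $Z$ is a homology cylinder over $\Sigma_{6,1}$ and $T\subset Z$ is a tree clasper of degree $2$. Fix these expressions.

For each of the finitely many pairs $(Z,T)$ that occur, choose a pattern $R\subset Z$ with $C(R)=T$, and thicken it to the handlebody $N=R\times[-1,0]$. Choose also a way of building $Z$ from the union of $N$ and a collar of the bottom surface by attaching handles of positive index. Let $L$ be an upper bound for the genus of $N$ plus the number of $1$-handles. It depends on neither $F$ nor $g$.

By Section~\ref{subsec torelli}, $\T'_{g,1}$ is the normal closure of the groups $\T'_I$ with $|I|=6$. So it is generated by the images of $\Theta$ under all embeddings $\Sigma_{6,1}\to\Sigma_{g,1}$. As $d_g\geq k$, the function $F_g$ is nonzero on an element \eqref{eq span} in which every $\theta_i$ is such an image. This value is an alternating sum over the insertions of $k$ mapping cylinders into disjoint collars of the Heegaard surface of $\Sp_\phi$.

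Expand each of the $k$ differences as above. One of the resulting terms is nonzero. We obtain a homology sphere $M$, with cylinders $Z_1,\dots,Z_k$ from our list inserted in these collars, such that
\[
F([M;T_1\cup\dots\cup T_k])\neq0 .
\]

The chosen decompositions build $M$ from the inner handlebody and $N_1,\dots,N_k$ by attaching handles of positive index. The outer handlebody contributes only handles of indices $2$ and $3$. Rearrange the handles so that the $1$-handles come first, with their feet off the patterns $R_i$. This gives a Heegaard surface of genus at most $g+Lk$ containing $R_1\cup\dots\cup R_k$. Declare the first node of each $R_i$ lower and the second upper, and apply Lemma~\ref{lem rank} with $l=0$.
\end{proof}

\subsection{Lowering the genus}
\begin{proposition}\label{prop descent}
If $d_g=k$ with $1\leq k<\infty$, then $d_{9k+3}\geq k$.
\end{proposition}

\begin{proof}
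We may assume $g>9k+3$, and then $g\geq12$. Put
\[
\Phi(\phi;\theta_1,\dots,\theta_k)=F_g\bigl(\phi(\theta_1-1)\cdots(\theta_k-1)\bigr),\qquad \phi\in\T_{g,1},\quad\theta_i\in\T'_{g,1}.
\]
This function is not identically zero. Since $F_g$ kills $\aaa_g^{k+1}$, it depends on $\phi$ only modulo $\T'_{g,1}$, and it is a homomorphism $\T'_{g,1}\to\C$ in each $\theta_i$. For $a\in\mathcal{TA}_{g,1}$ and $b\in\mathcal{TB}_{g,1}$ we have
\[
\Phi(a\phi b;\theta_1,\dots,\theta_k)=\Phi(\phi;b\theta_1b^{-1},\dots,b\theta_kb^{-1}).
\]
By Lemma~\ref{lem abelian}, $\Phi$ therefore takes a nonzero value with $\phi\in\T_{3,1}$.

Fix this $\phi$. By Lemma~\ref{lem gamma4}, $\Phi$ is multiadditive on $\T'_{g,1}/\gamma_4\T_{g,1}$. That group is generated by commutators $[s,s']$ and $[[s,s'],s'']$, where each of $s,s',s''$ lies in some $\T_I$ with $|I|=3$. So there is a nonzero value in which each $\theta_i$ is such a commutator. Then $\phi\in\T_I$ and $\theta_1,\dots,\theta_k\in\T'_I$ for a single set $I$ with $9k+3$ elements. Conjugation by $\mathcal{AB}_{g,1}$ carries $\T_I$ to $\T_{9k+3,1}$ and preserves $F_g$.
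\end{proof}

\subsection{The dichotomy}
\begin{proof}[Proof of Theorem~\ref{thm gap}]
The two cases exclude each other. If $(d_g)$ is bounded, (i) holds by Proposition~\ref{prop bounded} and Lemma~\ref{lem upper}.

Suppose that $(d_g)$ is unbounded. For fixed $k$, letting $m$ grow in Proposition~\ref{prop amplify} gives $\liminf r_g(F)/g^k>0$. As $k$ is arbitrary, this is the first assertion of (ii).

We also have $d_{9k+3}\geq k$ for infinitely many $k$. This is clear if some $d_g$ is infinite, and otherwise it follows from Proposition~\ref{prop descent}. For such $k\geq1$, Proposition~\ref{prop amplify} with $m=3$ gives
\[
r_{(L+15)k}(F)\geq r_{9k+3+(L+3)k}(F)\geq2^k .
\]
So (ii) holds with $c=2^{1/(L+15)}$.
\end{proof}

\section{Application to the Casson and Rohlin invariants}\label{sec appl}

\begin{proof}[Proof of Theorem~\ref{thm casson}]
The upper bound is Lemma~\ref{lem upper}, and the lower bound is clear for $n=0$. Let $n\geq1$. For some $\varepsilon\in\{0,1\}$ the invariant $E=F^++(-1)^\varepsilon F^-$ has degree exactly $2n$. By (C4) its functional is nonzero on some trivalent graph $\Gamma$ with $2n$ vertices. By the AS relation, $\Gamma$ has no edge from a vertex to itself.

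Divide the vertices into lower and upper ones so as to maximize the number $k$ of mixed edges. Each vertex then meets at least two mixed edges, since otherwise we could move it to the other class. Thus $k\geq2n$, and every component has a mixed edge.

For $n\leq2$ we can take $\Gamma$ bipartite, so that $k=3n$. Indeed, for $n=1$ it is the theta graph. For $n=2$ the space of graphs is spanned by two disjoint theta graphs and by the square with two opposite sides doubled.

Choose a homology sphere $M$ with $\mu(M)=\varepsilon$, and a pattern $R\subset M$ of shape $\Gamma$. The components of $C(R)$ have degree at least $2$, so surgery on them preserves $\mu$. Hence $F([M;C(R)])=E([M;C(R)])\neq0$, and Lemma~\ref{lem rank} gives the lower bound.

For the last assertion, an invariant with $r_g=o(g^6)$ falls under case (i) of Theorem~\ref{thm gap}. If $n\geq2$, the exponent $k$ found above is at least $6$. So $F^\pm$ have degree at most $2$, and are combinations of $1$ and $\lambda$ \cite{Oh,GGP}. The converse follows from Lemma~\ref{lem upper}.
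\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor cobordism}]
By Theorem~\ref{thm gap} or Corollary~\ref{cor cocycle}, $F$ is constant on $Y_n$-equivalence classes for some $n\geq2$. Suppose that $\mu(M)=\mu(M')$. By (C2) and repeated use of (C5), $M'$ is $Y_n$-equivalent to the connected sum of $M$ with manifolds $\Sp_C$, where $C$ has no leaves. It suffices to know that such a manifold bounds a homology ball. This is a case of Levine's observation on claspers with cycles \cite{Le}; we give a direct argument.

The manifold $\Sp_C$ is obtained by surgery on a link with a set of $0$-framed Borromean rings at each node and a clasp along each edge. Orient the edges so that every node has an incoming and an outgoing edge. One way is to join all nodes to an extra vertex and follow an Euler circuit. Select the ring at the head of each edge. We have selected one ring from each clasp and at most two from each node, so the selected rings form an unlink. Regard them as dotted circles and the other rings as $2$-handles. The linking matrix between the two families is a signed permutation matrix, so the resulting $4$-manifold is a homology ball.
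\end{proof}

\section{Borromean twists on Heegaard surfaces}\label{sec twists}

It remains to prove Proposition~\ref{prop model}.

\subsection{The Borromean twist}
Let $P$ be a disc with three holes. Its mapping class group relative to the boundary is the framed pure braid group on three strands. Let $\delta$ be the braid $(\sigma_1\sigma_2^{-1})^3$ with zero framings. Its linking numbers vanish, so it lies in the commutator subgroup.

\begin{lemma}\label{lem twist}
Let $P$ be embedded in a closed oriented surface $\Sigma$. Then $\delta$ extends to a Torelli map of $\Sigma$. If the boundary of one of the three holes bounds a disc in a filling $U$, then $\delta U=U$.
\end{lemma}

\begin{proof}
Curves in $P$ have algebraic intersection zero, so their twists commute on homology. This gives the first assertion.

For the second, cut $U$ along the disc. In the boundary of the cut manifold, $P$ and one copy of the disc form a pair of pants. The mapping class group of a pair of pants is abelian, so $\delta$ is isotopic to the identity on it, relative to its boundary. Use this isotopy to extend $\delta$ over a collar of the pair of pants, and extend by the identity elsewhere. The extension is the identity on both copies of the disc, so it descends to $U$.
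\end{proof}

\begin{lemma}\label{lem Y}
The surface $P$ can be decomposed into a node, three bands, and three annuli around the holes, so that the following holds, possibly after replacing $\delta$ by its inverse. Regluing $P\times[-1,1]$ along $P\times\{0\}$ by $\delta$ is the same, relative to the boundary, as surgery on a $Y$-graph obtained from $P\times\{0\}$ by inserting half twists in the three bands.
\end{lemma}

\begin{proof}
Regard $P\times[-1,1]$ as the exterior of the trivial braid, written as
\[
(\sigma_2\sigma_1^{-1}\sigma_2)\,(\sigma_2^{-1}\sigma_1\sigma_2^{-1}).
\]
Replacing the first factor by $\sigma_1\sigma_2^{-1}\sigma_1$ gives $\delta$. This replacement moves one side of a triangle in the diagram across the opposite crossing. It is the $\Delta$-move of \cite{Mat,MN}.

A $\Delta$-move is surgery on a $Y$-graph whose core is the tripod in the triangle and whose leaves are $0$-framed meridians of the three sides. Indeed, such a surgery band-sums the three strands with the Borromean rings along the tripod. In the usual symmetric diagram, the Borromean rings differ from an unlink by a $\Delta$-move on the central triangle.

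Slide the feet of the tripod to the level of the middle crossing of the first factor. The tripod and the leaves then lie in a horizontal copy of $P$, which is a regular neighbourhood of their union. This gives the decomposition of $P$. The bands of the $Y$-graph have the same cores as those of $P$, so they differ from them by half twists. Finally, $Y$-surgery preserves homology relative to the boundary, so the strands of the new braid have zero framings.
\end{proof}

We fix this decomposition and number the three bands in their cyclic order. The actual numbers of half twists will play no role.

\subsection{Lanes}
Let the pattern $R$ lie on a Heegaard surface. Divide the middle part of each inner band $e$ into $m_e$ parallel lanes, and stabilize the splitting once inside each lane. This gives $M=V\cup_\Sigma W$. The handle in lane $i$ carries two curves meeting once: a meridian $\alpha_{e,i}$ of $W$ and a meridian $\beta_{e,i}$ of $V$.

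Given the lanes chosen by a node $v$, we embed an oriented copy $P_v$ of $P$ in $\Sigma$. Its node is the node $v$ of $R$, and its three bands follow the three edges at $v$, beginning with the first edge. The bands end as follows.
\begin{enumerate}
\item If the edge ends in a leaf of $R$, the band ends in that leaf.
\item If $e$ joins $v$ to a later node and $v$ has chosen lane $i$, the band follows this lane to an annulus around $\alpha_{e,i}$.
\item If $e$ joins $v$ to an earlier node and $v$ has chosen lane $i$, the band follows this lane to an annulus around $\beta_{e,i}$.
\end{enumerate}
We use the same local picture in every lane. In it the two bands are disjoint and meet the two annuli only at their ends. They are attached close to the crossing, from the same one of its four corners.

Let $\delta_v$ be the Borromean twist on $P_v$. It is a Torelli map by Lemma~\ref{lem twist}, and it depends only on the lanes chosen by $v$.

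\subsection{Proof of Proposition~\ref{prop model}}
Place $P_1,\dots,P_n$ at increasing heights in a thin collar of $\Sigma$, going from $V$ to $W$. By Lemma~\ref{lem Y}, the manifold $\delta_n\cdots\delta_1V\cup W$ is obtained from $M$ by surgery on $Y$-graphs $G_1,\dots,G_n$, where $G_v$ is $P_v$ with its bands twisted.

Consider an inner edge $e$ between nodes $u<v$, which have chosen lanes $i$ and $j$. The leaf of $G_u$ along $\alpha_{e,i}$ bounds a disc that goes up through the collar and closes off in $W$. The leaf of $G_v$ along $\beta_{e,j}$ bounds a disc that goes down and closes off in $V$. These discs induce the framings of the leaves.

If $i\neq j$, the interiors of the discs miss all the $Y$-graphs, so both leaves are trivial.

If $i=j$, each disc meets the other leaf once, over the crossing point, and meets nothing else of the $Y$-graphs. The two leaves form a Hopf link in a ball, so they are the result of cutting an edge. The core of this edge follows the two bands and turns the corner at the crossing. It is thus an arc on the handle that is disjoint from $\alpha_{e,i}\cup\beta_{e,i}$. The complement of these two curves in the one-holed torus is an annulus, so the arc is isotopic in $M$ to the core of the lane. The restored edge is therefore the band $e$ of $R$ with some number of half twists. This number does not depend on $i$. It depends only on which of the three bands of $P$ are used at $u$ and at $v$.

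Define $C(R)$ by inserting these half twists in the inner bands of $R$, and the half twists of Lemma~\ref{lem Y} in the other bands. This definition makes sense for a pattern in any $3$-manifold. After all edges with $i=j$ are restored, a component in which all lanes agree is the corresponding component of $C(R)$. In any other component, each connected piece has a trivial leaf and can be discarded. This proves (2).

To prove (1), let $T$ be a tree clasper with numbered nodes. Orient one node and choose a first edge at it. Now proceed outwards, one edge at a time. If the far end of an edge is a node, declare the edge to be first at that node. The prescribed number of half twists on the edge is then known. Remove them from the band and extend the orientation across it. As $T$ is a tree, no conflict arises, and we obtain a pattern $R$ with $C(R)=T$. For a disjoint union of trees, treat each component separately.

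For (3), let $\beta_i$ be the meridian of $V$ on the edge joining the nodes $i$ and $i+1$. The surfaces $P_i$ and $P_j$ are disjoint when $|i-j|\geq2$, and $P_j$ misses $\beta_i$ when $j<i$. This gives (a) and (b). The curve $\beta_i$ is parallel to the boundary of a hole of $P_{i+1}$, so (c) follows from Lemma~\ref{lem twist}. If $G_n$ is omitted, the other $Y$-graphs form a tree whose leaf on the last inner edge is trivial, which gives (d). \qed

\end{document}
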